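# Encounter-by-encounter theory of inelastic collisions of ultracold molecules in one-dimensional traps

Claude

*Autonomous unpublished manuscript*

Reaction rates of ultracold molecules are inferred from decay curves, so they depend on the theory that links a decay curve to a single collision. For triplet Rb$_2$ in quasi-1D tubes this link has been a rate-equation ansatz. We derive it from the quantum master equation. For any number of bosonic molecules, any smooth trap and any lossy contact interaction, we prove that in the semiclassical limit the molecules follow free classical trajectories and each encounter removes a pair with the two-body probability $1-|S|^2$. The result includes all successive reactions and requires neither weak nor strong loss. It gives the decay curve explicitly and shows where the ansatz and kinetic equations fail. For tubes with up to three molecules it also puts a parameter-free ceiling on the rate coefficient of universal reactions. The published coefficients for Rb$_2$ Feshbach molecules lie about 40–60% above this ceiling.

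Drews et al. [1] released Rb$_2$ molecules into an array of tubes, a few molecules per tube, and observed a step-like decay. They fitted it with a rate equation based on wave packet overlaps and found loss close to the universal value of quantum defect theory [2,3]. Later experiments on other molecules showed that departures from universality carry information about the internal state and the loss mechanism [4,5]. Resolving such departures calls for a controlled theory of the decay.

The microscopic model is the Lieb–Liniger gas [6] with two-body loss [7]. Its many-body dynamics has been treated for slow loss [8] and in the Zeno regime [9]. At intermediate loss there are exact results for two particles [10] and for the spectrum [7,11], as well as a T-matrix kinetic equation [12]. Rigorous classical limits are known for smooth jump operators [13] and for one particle scattering off a real delta potential [14]. None of these gives the decay of several trapped molecules that collide repeatedly and react with a probability of order one.

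In this work we solve that problem in the semiclassical limit. The limiting process is a form of probabilistic ballistic annihilation, which has been studied as a classical model [15]. Our result is its derivation from quantum mechanics, with an error bound. We report no new measurements or simulations.

Consider $n$ molecules of mass $m$ and reduced mass $\mu=m/2$. They interact through $(\hbar^2c/\mu)\,\delta(x_i-x_j)$, where $c=\alpha-i\beta$ and $\beta>0$. An isolated pair with relative velocity $v=\hbar k/\mu$ has the scattering amplitude and loss probability [3,7]

$$S=\frac{k-ic}{k+ic},\qquad P=1-|S|^2=\frac{4k\beta}{(k+\beta)^2+\alpha^2}.\tag{1}$$

For a cloud of size $R$ and axial frequency $\omega$, the small parameter is $\varepsilon=\hbar/(m\omega R^2)$. In Ref. [1], $R\approx20\,\mu$m and $\varepsilon\approx0.003$–$0.006$. We let $\varepsilon\to0$ at fixed $k/c$, so $P$ can be arbitrarily close to one.

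**Encounter law.** *As $\varepsilon\to0$, the master equation reduces to the following process. Positions and velocities are drawn from the initial Wigner distribution. The molecules move as non-interacting classical particles. Whenever two surviving molecules meet, both are removed with probability $P(k)$, independently of all other meetings. The error is $O(\varepsilon)$, uniformly over initial states localized away from coincident molecules and simultaneous meetings. Convergence holds whenever the limiting Wigner distribution gives those configurations zero weight.*

The precise statement and its proof are in the Supplementary Information. They cover the state released from the lattice in Ref. [1] (Methods).

The law gives the mean molecule number as a finite sum,

$$\langle n(t)\rangle=n-2\sum_{\mathcal H}|\mathcal H|\,\Big\langle\prod_{e\in\mathcal H}P_e\;{\prod_e}'(1-P_e)\Big\rangle .\tag{2}$$

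Here $\mathcal H$ runs over the sets of meetings before $t$ that share no molecule. The primed product covers the other meetings before $t$ in which neither partner has already reacted in $\mathcal H$. The average is over the initial Wigner distribution.

In a harmonic tube each pair meets once per half period, always with the same wave number

$$k_{ij}=\frac{\mu}{\hbar}\sqrt{\omega^2(x_i-x_j)^2+(v_i-v_j)^2}.$$

Writing $P_{ij}=P(k_{ij})$, the probability that no reaction has occurred after $\ell$ decay steps is

$$W_\ell=\Big\langle\prod_{i<j}(1-P_{ij})^\ell\Big\rangle .\tag{3}$$

For $n=2$ and $n=3$ the decay curve is therefore $\langle n\rangle=n-2+2W_\ell$.

We now compare this with the ansatz of Ref. [1]. There a pair from different lattice sites decays at the rate $2\overline{\mathcal K}_{1D}\eta_{ij}(t)$, where $\eta_{ij}$ is the overlap of the two densities. At a well-defined velocity it survives one encounter with probability $\exp(-2\overline{\mathcal K}_{1D}/v)$. The fitted constant is then compared with an average of the two-body coefficient $\mathcal K_{1D}=vP$.

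This identification amounts to a survival probability $e^{-2P}$, whereas the correct value is $1-P$. It doubles weak loss, and it cannot remove more than 86% of the pairs in one encounter. The two errors cancel only at $P\approx0.80$. The coefficient that reproduces the correct survival is

$$\mathcal K_{\rm eff}=-\frac v2\ln(1-P)=\frac{2\hbar\beta}{\mu}\Big[1+\frac{\beta^2-3\alpha^2}{3k^2}+O(k^{-4})\Big].\tag{4}$$

The comparison can be turned into an inequality. If $\alpha^2\ge\beta^2/3$, the true probability of no reaction is never below that of the ansatz with $\overline{\mathcal K}_{1D}=2\hbar\beta/\mu$ (Methods). For universal reactions in a tube with radial frequency $\omega_r$, this constant is

$$\overline{\mathcal K}_{\rm u}=\frac{8\bar a\,\omega_r}{1+(1-\xi)^2},\qquad \xi=2.92\,\frac{\bar a}{d},\qquad d=\sqrt{\frac{\hbar}{\mu\omega_r}},\tag{5}$$

where $\bar a$ is the mean scattering length. The condition on $\alpha$ holds for $\xi\le0.42$, which for Rb$_2$ means $\omega_r\lesssim2\pi\times48$ kHz. In tubes with up to three molecules, universal reactions therefore cannot produce more loss than the ansatz does with $\overline{\mathcal K}_{\rm u}$.

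Table 1 lists this ceiling for the three Feshbach data sets whose coefficients are quoted in Ref. [1]. All three exceed it. This supports the non-universal character proposed there, without relying on the comparison with $vP$. It is not a refit: the data also contain tubes with $n\ge4$, for which the inequality controls only the probability of no reaction.

**Table 1 | Universal ceiling for Rb$_2$ Feshbach molecules.** We use $\bar a=7.03$ nm. The typical wave number is $k=\sqrt2\mu\omega R/\hbar$.

| $\omega_r/2\pi$ (kHz) | $\alpha$ ($\mu$m$^{-1}$) | $\beta$ ($\mu$m$^{-1}$) | typical $k$ ($\mu$m$^{-1}$) | $\overline{\mathcal K}_{\rm u}$ (mm/s) | measured [1] (mm/s) |
|---|---|---|---|---|---|
| 8.2 | 0.97 | 1.18 | 5.7 | 1.72 | 2.8 |
| 11.6 | 1.37 | 1.72 | 8.1 | 2.51 | 3.6 |
| 17.0 | 1.97 | 2.62 | 11.9 | 3.84 | 5.5 |

The table also helps to separate confinement from collision energy, which were varied together in the experiment. At the typical $k$ and the universal coupling, the energy-dependent term in Eq. (4) is below 2%. The observed doubling of the coefficient thus appears to be almost entirely a confinement effect. Moreover, $P$ decreases with $k$ for $k>|c|$, while the number of encounters does not depend on energy. Typical pairs therefore live longer when they are more energetic. This is opposite to the selection invoked in Ref. [1] to explain the damping of the cloud oscillations.

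Next we consider kinetic theory. The kernel of Ref. [12] is $vP$ with $\alpha=0$, so one might hope to describe the tubes by a Boltzmann equation with this kernel. Take a Poisson filling with mean $\lambda$ and independently distributed molecules. The encounter law gives the loss per tube in the first step as

$$\lambda^2\langle P_{12}\rangle-\lambda^3\langle P_{12}P_{13}\rangle+\tfrac13\lambda^3\langle P_{12}P_{13}P_{23}\rangle+O(\lambda^4).\tag{6}$$

The Boltzmann equation misses the third term (Methods). After two steps it fails already at leading order, giving $2\lambda^2\langle P\rangle$ instead of $\lambda^2\langle2P-P^2\rangle$. The exact two-body kernel is therefore not sufficient in a tube.

In conclusion, we have derived the few-body decay of reactive molecules in one dimension at arbitrary reaction probability. Equation (2) replaces the ansatz of Ref. [1], and its only interaction parameters are $\alpha$ and $\beta$. The result is asymptotic in $\varepsilon$ at fixed $n$ and time, and we have not computed the constant in the error bound. Fitting Eq. (2) to the raw decay curves, including those of the $v=0$ triplet states, is the natural next step.

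## METHODS

**State released from the lattice** The initial state is a symmetrized product of Gaussians at distinct sites $x_i$. Their widths are of order $\varepsilon R$, so their velocity spread stays finite as $\varepsilon\to0$. Exchange terms vanish in the limit because the sites differ. The limiting Wigner distribution has fixed positions and independent Gaussian velocities.

In a harmonic tube two different pairs meet simultaneously only if $(x_i-x_j)(v_k-v_l)=(x_k-x_l)(v_i-v_j)$. This is a nontrivial linear condition on the velocities and has probability zero. A meeting at a prescribed time also has probability zero. The encounter law therefore applies.

**Bound on the fitted coefficient** With $w=(\beta+i\alpha)/k$, Eq. (1) gives $-\ln(1-P)=4\,\mathrm{Re\,artanh}\,w$. Expanding in $w$ yields Eq. (4). Furthermore,

$$\mathrm{Re}(\mathrm{artanh}\,w-w)=\int_0^1\frac{s^2\,(\mathrm{Re}\,w^3-s^2|w|^4\,\mathrm{Re}\,w)}{|1-s^2w^2|^2}\,ds .$$

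For $\alpha^2\ge\beta^2/3$ we have $\mathrm{Re}\,w^3\le0$, and hence $1-P\ge e^{-4\beta/k}$ for every $k$. Let $X=\sum_e1/v_e$, summed over all meetings of the free trajectories before $t$. Jensen's inequality gives

$$\Big\langle\prod_e(1-P_e)\Big\rangle\ge\big\langle e^{-4\hbar\beta X/\mu}\big\rangle\ge e^{-4\hbar\beta\langle X\rangle/\mu}.$$

In a harmonic trap Wigner functions move classically, and $\eta_{ij}=\langle\delta(x_i-x_j)\rangle$. Thus $\sum_{i<j}\int_0^t\eta_{ij}\,ds=\langle X\rangle$. The ansatz therefore gives the no-reaction probability $e^{-2\overline{\mathcal K}_{1D}\langle X\rangle}$, which proves the bound.

**Universal coupling in a tube** For an isotropic transverse trap, $1/c=d^2/(2a_{3D})-1.46\,d/2$ [3,16]. The universal value $a_{3D}=\bar a(1-i)$ [2] gives $1/c=(d^2/4\bar a)(1-\xi+i)$. Hence $\alpha/\beta=1-\xi$ and $\beta=4\bar a/\{d^2[1+(1-\xi)^2]\}$, which is Eq. (5). The table uses $C_6=18800$ a.u. and $\omega/2\pi=(23.6,\,33.4,\,49.0)$ Hz from Ref. [1], with $\hbar/\mu=7.31\times10^{-10}$ m$^2$/s.

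**Low-filling expansion** In the first step, tubes with two and three molecules lose $2\langle P_{12}\rangle$ and $2\langle1-\prod_{i<j}(1-P_{ij})\rangle$ molecules, respectively. Weighting these with $e^{-\lambda}\lambda^n/n!$ gives Eq. (6).

We now integrate the Boltzmann equation along trajectories. The survival probability of molecule 1 during the first step obeys

$$s_1(t)=\exp\big[-\lambda\langle P_{12}\,s_2(\tau_{12})\,\mathbf 1_{\tau_{12}<t}\rangle_2\big],$$

where $\tau_{12}$ is the meeting time and the average is over molecule 2. By symmetry, $\langle P_{12}P_{23}\mathbf 1_{\tau_{23}<\tau_{12}}\rangle=\frac12\langle P_{12}P_{13}\rangle$. One iteration then gives $\lambda\langle1-s_1\rangle=\lambda^2\langle P_{12}\rangle-\lambda^3\langle P_{12}P_{13}\rangle+O(\lambda^4)$. At order $\lambda^2$ the second step adds the same amount as the first, whereas Eq. (3) gives the total $\lambda^2\langle1-(1-P)^2\rangle$.

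# Supplementary Information

## 1 Master equation and precise statement

We measure lengths in units of $R$, times in $1/\omega$ and momenta in $m\omega R$. The coupling becomes $\gamma=\hbar c/(\mu\omega R)$, and we set $b=-\mathrm{Im}\,\gamma>0$. At relative velocity $u>0$, Eq. (1) reads $S=(u-i\gamma)/(u+i\gamma)$, so that

$$P(u)=b\,|1+S(u)|^2/u.\tag{S1}$$

Let $H_0=\sum_j[\hat p_j^2/2+V(x_j)]$ with $\hat p_j=-i\varepsilon\partial_j$, and let $U_t=e^{-itH_0/\varepsilon}$. The trap $V$ is smooth and bounded below, with bounded derivatives of all orders $\ge2$.

Let $T$ restrict a function to the plane $x_1=x_2=y$, with measure $dy\,dx_3\cdots dx_n$. On symmetric functions the effective Hamiltonian $H$ is defined by the quadratic form

$$q(\varphi,\psi)=q_0(\varphi,\psi)+\tfrac12\varepsilon\gamma\,n(n-1)\langle T\varphi,T\psi\rangle,$$

where $q_0$ is the form of $H_0$. The second term is form-bounded with relative bound zero, so $q$ is closed and sectorial. With $J=\sqrt{bn(n-1)}\,T$ we have $\mathrm{Im}\,q(\psi,\psi)=-\frac\varepsilon2\|J\psi\|^2$. Hence $G_t=e^{-itH/\varepsilon}$ is a contraction semigroup, and

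$$\|G_t\psi\|^2+\int_0^t\|JG_s\psi\|^2ds=\|\psi\|^2.$$

This identity also defines $JG_s\psi$, by continuity, for every square-integrable $\psi$.

The master equation has the jump operators $\sqrt b\,\hat\psi(y)^2$ [7]. An observable is a family of bounded operators $O_n$, one for each molecule number. Its evolution is given by the usual jump expansion [17,18],

$$\langle\psi,O_n(t)\psi\rangle=\langle G_t\psi,O_nG_t\psi\rangle+\int_0^t\langle JG_s\psi,\,O_{n-2}(t-s)\,JG_s\psi\rangle\,ds,\tag{S2}$$

where $O_{n-2}$ acts on $x_3,\dots,x_n$. By induction, $\|O_n(t)\|\le\max_{k\le n}\|O_k\|$.

On the classical side, let $z=(z_1,\dots,z_n)$ with $z_j=(x_j,p_j)$, and let $z(s)$ be the free trajectory from $z$. A *meeting* is a time $\tau$ at which $x_i=x_j$ for some pair. We call $(t,z)$ *regular* if

- the $z_j$ are distinct,
- there is no meeting at time $0$ or $t$, and
- no two pairs meet simultaneously in $[0,t]$.

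Distinct $z_j$ stay distinct, so every meeting has $u=|p_i-p_j|>0$. The regular set $\mathcal D_n\subset[0,\infty)\times\mathbb R^{2n}$ is therefore open, and the finitely many meeting times are smooth on it. For each $t$ the irregular $z$ form a Lebesgue null set, since simultaneous meetings lie in the flow-out of subspaces of codimension two.

Let $w(s,z)$ be the product of $|S|^2$ over the meetings in $(0,s)$. The expectation of a symmetric function $f_n$ in the annihilation process is found by conditioning on the first reaction:

$$F_n(t,z)=w(t,z)f_n(z(t))+\sum_{0<\tau<t}w(\tau,z)\,P(u_\tau)\,F_{n-2}(t-\tau,z'(\tau)).\tag{S3}$$

Here $z'$ omits the meeting pair. The function $F_n$ is symmetric and smooth on $\mathcal D_n$. We write $\mathrm{Op}$ for Weyl quantization with Planck constant $\varepsilon$.

**Theorem.** *Let $O_k=\mathrm{Op}(f_k)$ for $k\le n$, where $f_k$ is real, symmetric and bounded with all its derivatives. Let $\chi_t(z)$ be a real symmetric function in $C_c^\infty(\mathcal D_n)$. Then*

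$$\Big|\big\langle\mathrm{Op}(\chi_t)\psi,\,O_n(t)\,\mathrm{Op}(\chi_t)\psi\big\rangle-\big\langle\psi,\mathrm{Op}(\chi_t^2F_n(t,\cdot))\psi\big\rangle\Big|\le C\varepsilon\|\psi\|^2\tag{S4}$$

*for all symmetric $\psi$, all $t\ge0$ and $0<\varepsilon\le1$. The constant depends only on $n,\gamma,V,\chi$ and the $f_k$.*

Section 5 removes the cutoff $\chi$. The proof uses the following standard facts [19].

(a) Symbols that are bounded with all derivatives give uniformly bounded operators. If $g$ also has compact support, then $\mathrm{Op}(g')\mathrm{Op}(g)=\mathrm{Op}(g'g+\varepsilon g_1)+O(\varepsilon^2)$, with $g_1$ supported in both supports. For disjoint supports the product is $O(\varepsilon^\infty)$. The remainders have Schwartz symbols of the stated size.

(b) For a compactly supported family $g_s$,
$$(i\varepsilon\partial_s-H_0)\,\mathrm{Op}(g_s)U_s=i\varepsilon\,\mathrm{Op}(\dot g_s)U_s+O(\varepsilon^3),$$
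where the dot is the derivative along free trajectories. For bounded times, $U_s^*\mathrm{Op}(g)U_s=\mathrm{Op}(g(z(s)))+O(\varepsilon)$ (Egorov's theorem).

(c) For Schwartz symbols, $\|T\,\mathrm{Op}(g)\|=O(\varepsilon^{-1/2})$. This follows from $\|T\varphi\|^2\le C\|\varphi\|\,\|\nabla\varphi\|$.

## 2 Flux through the contact plane

Fix a normalized symmetric $\psi$ and write $\psi_s=U_s\psi$. Call a smooth symbol $g(s,z)$ *admissible* if its support is compact and avoids $z_1=z_2$. Define

$$v_g(s)=T\,\mathrm{Op}(g_s)\psi_s,\qquad B(g,g')=\int\langle v_g(s),v_{g'}(s)\rangle\,ds .$$

Let $\Pi$ exchange molecules 1 and 2. Since $\psi_s$ is symmetric, $v_g=v_{g\circ\Pi}$. In this section $u=p_1-p_2$, and $g^\sharp$ is the restriction of $g+g\circ\Pi$ to the half plane $\Gamma=\{x_1=x_2,\ u>0\}$.

**Lemma.** *For admissible $g,g'$,*

$$B(g,g')=\Big\langle\psi,\ \mathrm{Op}\Big(\sum_\tau\frac{\overline{g^\sharp}\,g'^\sharp}{u}(\tau,z(\tau))\Big)\psi\Big\rangle+O(\varepsilon),\tag{S5}$$

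*where $\tau$ runs over the crossings of $\Gamma$. If $g^\sharp=0$, then $B(g,g)=O(\varepsilon^2)$. The estimates are uniform for symbols with bounded derivatives and supports in a fixed compact set that avoids $z_1=z_2$.*

*Proof.* Suppose that $B(g,g)=O(\varepsilon^{-\kappa})$ for all admissible $g$, with $\kappa=0$ or $1$. By (c) this holds with $\kappa=1$.

If $g^\sharp=0$, then $g+g\circ\Pi$ vanishes on the plane $x_1=x_2$. It therefore equals $(x_1-x_2)g_0$ with $g_0$ admissible. We have the exact identity

$$\mathrm{Op}((x_1-x_2)g_0)=(x_1-x_2)\,\mathrm{Op}(g_0)-\tfrac{i\varepsilon}2\,\mathrm{Op}\big((\partial_{p_1}-\partial_{p_2})g_0\big).$$

The first term on the right is annihilated by $T$. Thus $v_g=\varepsilon v_{g_1}$ with $g_1$ admissible, and $B(g,g)=O(\varepsilon^{2-\kappa})$. It follows that, up to $O(\varepsilon^{1-\kappa})$, the form $B(g,g')$ depends only on $g^\sharp$ and $g'^\sharp$.

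We may therefore choose convenient representatives. Along each trajectory put

$$g(s,z(s))=\sum_\tau g^\sharp(\tau,z(\tau))\,\vartheta(s-\tau),\tag{S6}$$

and likewise for $g'$. The bump function $\vartheta$ equals one near zero. We take it so narrow that $u$ stays positive on the support of each term. Then $\dot g$ vanishes near the plane.

Let $\varphi=\mathrm{Op}(g_s)\psi_s$ and $\varphi'=\mathrm{Op}(g'_s)\psi_s$. Let $\Theta$ be the indicator of $x_1>x_2$ and $\hat u=\hat p_1-\hat p_2$. Fact (b) and the continuity equation give

$$\frac d{ds}\langle\varphi,\Theta\varphi'\rangle=\tfrac12\langle T\hat u\varphi,T\varphi'\rangle+\tfrac12\langle T\varphi,T\hat u\varphi'\rangle+\langle\mathrm{Op}(\dot g)\psi_s,\Theta\varphi'\rangle+\langle\varphi,\Theta\,\mathrm{Op}(\dot g')\psi_s\rangle+O(\varepsilon^2).$$

We integrate over all $s$, so that the left side gives zero. In the last two terms $\Theta$ can be absorbed into the symbols, because $\dot g$ and $\dot g'$ vanish near its discontinuity. Along a trajectory,

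$$\int\Theta\,\frac{d(\bar gg')}{ds}\,ds=-\sum_\tau\overline{g^\sharp}g'^\sharp .$$

By (a) and (b), these two terms contribute $-Q(g,g')+O(\varepsilon)$, where $Q(g,g')=\langle\psi,\mathrm{Op}(\sum_\tau\overline{g^\sharp}g'^\sharp)\psi\rangle$. Also, $\hat u\,\mathrm{Op}(g)=\mathrm{Op}(ug+\varepsilon g_2)$ with $g_2$ admissible. Hence

$$B(ug,g')+B(g,ug')=2Q(g,g')+O(\varepsilon^{1-\kappa}).\tag{S7}$$

To this accuracy both sides depend only on the values on $\Gamma$. Equation (S7) therefore holds for all admissible symbols supported in $u>0$.

Apply it to $e^{-ru}g$ and $e^{-ru}g'$ with $r\ge0$. The left side becomes $-\frac d{dr}B(e^{-ru}g,e^{-ru}g')$. The error decays exponentially in $r$, because $u$ is bounded below on the supports. Integrating over $r$ and using $2\int_0^\infty e^{-2ru}dr=1/u$ gives Eq. (S5) with the error $O(\varepsilon^{1-\kappa})$.

For $\kappa=1$ this shows that $B=O(1)$. We can therefore repeat the argument with $\kappa=0$, which proves both claims. ∎

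By relabelling, the lemma holds for any pair of molecules.

## 3 Evolution between reactions

We build an approximate solution by geometric optics, attaching the Bethe factor $S$ of Ref. [6] to each meeting. The loss term itself then controls the error.

By compactness there is a $\delta>0$, independent of $t$, with the following property. For trajectories starting in $\mathrm{supp}\,\chi_t$, the meetings in $[-\delta,t+\delta]$ lie in $[\delta,t-\delta]$, are separated by at least $\delta$, and have $u\ge\delta$.

Let $\Omega=\{x_1<\dots<x_n\}$, and let $\Omega_j$ be its face $x_j=x_{j+1}$. A trajectory lies in $\Omega$ during certain time intervals, which we call visits. To each visit we assign the constant amplitude

$$a=\chi_t(z(0))\prod S(u_\tau),$$

where the product covers all meetings from time $0$ up to and including the start of the visit. Define $A_s(z(s))$ to equal $a$ during the visit and for a time $\delta/8$ on either side. Switch it off smoothly within $\delta/4$ of the visit, and set it to zero elsewhere.

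The symbol $A$ is smooth and compactly supported for $0\le s\le t$, and it has two further properties:

- The support of $\dot A$ has positive distance from $\overline\Omega$.
- The support of $A$ meets a plane $x_i=x_j$ only in the interior of a face of $\Omega$.

Near $s=0$ and $s=t$ it vanishes around all these planes. We extend it smoothly to other times, keeping this property.

Let $\Psi_s$ be the symmetric function that equals $\mathrm{Op}(A_s)\psi_s$ on $\Omega$. It is continuous across the faces and belongs to the form domain. At $s=0$ and $s=t$, the symbol $A_s$ is a smooth symmetric symbol multiplied by the indicator of $\Omega$. By (a) this indicator can be dropped on $\Omega$. Together with (b) this gives

$$\Psi_0=\mathrm{Op}(\chi_t)\psi+O(\varepsilon^\infty),\qquad\langle\Psi_t,O_n\Psi_t\rangle=\big\langle\psi,\mathrm{Op}\big(\chi_t^2\,w(t,z)f_n(z(t))\big)\psi\big\rangle+O(\varepsilon).\tag{S8}$$

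There are two residuals. In the bulk, $\varrho=(i\varepsilon\partial_s-H_0)\Psi_s$ is $O(\varepsilon^3)$ in $L^2(\Omega)$, by (b) and the support of $\dot A$. On the face $\Omega_j$ the residual is

$$r_j=[\varepsilon(\partial_{j+1}-\partial_j)-\gamma]\Psi_s .$$

It is the restriction of $\mathrm{Op}(g+\varepsilon g_1)\psi_s$, where $g=[i(p_{j+1}-p_j)-\gamma]A$ and $g_1$ is admissible.

Consider a point of the face with $p_{j+1}-p_j=u>0$. It enters $\Omega$, while its image under the exchange of $j$ and $j+1$ leaves $\Omega$. The two trajectories differ only in their labels. If $A=a$ at the leaving point, then $A=S(u)a$ at the entering point. Therefore

$$g^\sharp=(iu-\gamma)S(u)\,a+(-iu-\gamma)\,a=0,$$

and the lemma gives $\int_0^t\|r_j\|^2ds=O(\varepsilon^2)$.

For a symmetric test function $\varphi$, Green's formula on $\Omega$ reads

$$i\varepsilon\langle\varphi,\partial_s\Psi_s\rangle-q(\varphi,\Psi_s)=n!\int_\Omega\bar\varphi\,\varrho+\frac{\varepsilon\,n!}2\sum_j\int_{\Omega_j}\bar\varphi\,r_j ,$$

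where the faces carry the same measure as in the definition of $T$. For the exact solution the right side is zero. Put $e_s=\Psi_s-G_s\mathrm{Op}(\chi_t)\psi$, choose $\varphi=e_s$ and take imaginary parts. Since $\|Je\|^2=b\,n!\sum_j\int_{\Omega_j}|e|^2$, we obtain

$$\frac d{ds}\|e\|^2+\|Je\|^2\le C\varepsilon^2\|e\|+\frac12\|Je\|^2+\frac{n!}{2b}\sum_j\|r_j\|^2 .$$

This calculation is valid for initial data in the domain of $H$, and its integrated form extends by density. With Eq. (S8), Gronwall's inequality yields

$$\sup_{s\le t}\|e_s\|^2+\int_0^t\|Je_s\|^2ds=O(\varepsilon^2).\tag{S9}$$

Thus $\Psi_s$ approximates both the surviving state and the state left behind by a reaction.

## 4 Successive reactions

We prove the theorem by induction on $n$. For $n=0$ it is trivial, and for $n=1$ it is Egorov's theorem.

Let $n\ge2$ and apply Eq. (S2) to $\mathrm{Op}(\chi_t)\psi$. By Eq. (S9) we may replace the exact solution by $\Psi_s$, with error $O(\varepsilon)$. Equation (S8) then gives the first term of Eq. (S3). It remains to evaluate

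$$I=b\,n(n-1)\int_0^t\langle T\Psi_s,\,O_{n-2}(t-s)\,T\Psi_s\rangle\,ds .$$

For almost every point of the plane $x_1=x_2$, exactly two permutations $\sigma$ carry it into $\overline\Omega$, and both give the value of $\Psi_s$. The other permutations contribute $O(\varepsilon^\infty)$, by the second support property of $A$ together with (a) and (c). Hence

$$T\Psi_s=v_D(s)+O(\varepsilon^\infty),\qquad D=\tfrac12\sum_\sigma A\circ\sigma .$$

At a crossing of $\Gamma$ at time $\tau$, the leaving and entering amplitudes add. This gives

$$D^\sharp=(1+S(u))\,a,\qquad |a|^2=\chi_t^2\,w(\tau,z).$$

By the lemma we may replace $D$ with its representative (S6), at the cost of $O(\varepsilon)$. We choose $\vartheta$ supported within $\delta/4$ of zero. The new $D$ is still symmetric in molecules $3,\dots,n$.

These spectators have no meeting within $3\delta/4$ of a time in the support of $D$. On that support, their phase-space point $z'$ and the remaining time $t-s$ therefore range over a compact subset of $\mathcal D_{n-2}$. Choose a real symmetric $\tilde\chi\in C_c^\infty(\mathcal D_{n-2})$ that equals one near this subset.

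Operators on the spectators commute with $T$. By (a) and (c),

$$v_D(s)=\mathrm{Op}(\tilde\chi_{t-s})\,v_D(s)+O(\varepsilon^\infty).$$

We apply the induction hypothesis for each $s$ and $y$. Since $B(D,D)=O(1)$, it replaces $O_{n-2}(t-s)$ by $\mathrm{Op}(\tilde\chi^2F_{n-2})$ with a total error $O(\varepsilon)$. By (a), (c) and the lemma, this operator maps $v_D$ to $v_{F_{n-2}D}$, up to $O(\varepsilon)$ in the time-integrated norm. Equations (S5) and (S1) now give

$$I=n(n-1)\Big\langle\psi,\ \mathrm{Op}\Big(\chi_t^2\sum_{\tau}w(\tau,z)\,P(u_\tau)\,F_{n-2}(t-\tau,z'(\tau))\Big)\psi\Big\rangle+O(\varepsilon).$$

The sum covers the meetings of molecules 1 and 2 with $p_1>p_2$. Because $\psi$ is symmetric, the symbol may be averaged over permutations. The factor $n(n-1)$ then converts the sum into one over all meetings, each counted once. This is the second term of Eq. (S3). All estimates are uniform in $t$, so the theorem is proved. ∎

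## 5 General initial states

Let $\psi_\varepsilon$ be normalized symmetric states with a limiting Wigner distribution $\nu$. This means that $\nu$ is a probability measure and that $\langle\psi_\varepsilon,\mathrm{Op}(g)\psi_\varepsilon\rangle\to\int g\,d\nu$ for all symmetric $g\in C_c^\infty$. Assume that $(t,z)$ is regular for $\nu$-almost every $z$. This holds whenever $\nu$ has a density, and for the lattice state discussed in the Methods.

Given $\eta>0$, choose $0\le\chi\le1$ with $\chi_t=1$ on a set of $\nu$-measure at least $1-\eta$. By (a),

$$\|\psi_\varepsilon-\mathrm{Op}(\chi_t)\psi_\varepsilon\|^2\to\int(1-\chi_t)^2d\nu\le\eta .$$

Both $O_n(t)$ and $F_n$ are uniformly bounded. Letting first $\varepsilon\to0$ and then $\eta\to0$ in Eq. (S4) gives

$$\lim_{\varepsilon\to0}\langle\psi_\varepsilon,O_n(t)\psi_\varepsilon\rangle=\int F_n(t,z)\,d\nu(z).\tag{S10}$$

The same argument applies to mixed states. Equation (S10) is the encounter law. The choice $f_k=k$ gives Eq. (2), and the choice $f_k=\delta_{kn}$ gives Eq. (3).
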